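\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Fbb}{\mathbb{F}}
\DeclareMathOperator{\cl}{cl}

\title{Reconstruction of infinite matroids from tree-decompositions of arbitrary adhesion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler, Carmesin and Postle showed how to recover an infinite matroid from a tree-decomposition of adhesion 2, given its torsos and local information at the ends. We remove the bound on the adhesion, under a hypothesis which holds for all tame matroids and is vacuous in adhesion 2. Without it, reconstruction already fails in adhesion 3. No hypothesis is needed for matroids whose circuits are topological circles and whose cocircuits are bonds of a locally finite graph: each of them is determined by a set of classes of rays.
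\end{abstract}

\section{Introduction}

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms} make it possible to ask which parts of finite matroid structure theory survive on infinite ground sets. One part that does is the decomposition along 2-separations, which was extended to all connected matroids by Aigner-Horev, Diestel and Postle \cite{ADP}. However, the pieces of this decomposition, its \emph{torsos}, no longer determine the matroid. For instance, the one-way infinite ladder $L$ has a matroid $M_{FC}(L)$ whose circuits are the finite cycles, and a matroid $M_{TC}(L)$ in which the double rays are circuits too. These decompose along a ray into the same torsos.

Bowler, Carmesin and Postle \cite{BCP} identified what is missing. They proved that a matroid with a tree-decomposition of adhesion 2 is determined by the torsos together with local information at the ends of the tree. For \emph{tame} matroids, those in which circuits and cocircuits always have finite intersection, it is enough to know which ends are used by circuits \cite{ubiquity,BCP}.

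Our aim is to find out how far this extends beyond adhesion 2. We first need a notion of torso, since the gluing constructions for larger overlaps in \cite{determinacy,trees} require representations over a common field. We let each edge of the tree carry several \emph{virtual elements}, one for each way in which a circuit can cross the corresponding separation. The torso at a node is then the set of traces which circuits leave there. The local information at an end says which sequences of traces occur along its rays, up to finite changes. In adhesion 2 these are the torsos and the local information of \cite{BCP}.

Each edge of the tree splits the ground set into two \emph{sides}, which we call \emph{thick} if the order of this separation is greater than 2. A tree-decomposition is \emph{tame} if no intersection of a circuit with a cocircuit meets infinitely many pairwise disjoint thick sides. Our main result is the following.

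\begin{thm}\label{main}
A matroid with a tame tree-decomposition, of any adhesion, is uniquely determined by the tree, the torsos and the local information at the ends.
\end{thm}

A tree-decomposition of adhesion 2 has no thick sides, so Theorem~\ref{main} includes the main theorem of \cite{BCP}, for tame and wild matroids alike. It also applies to every tree-decomposition of a tame matroid, and there less information is needed.

\begin{thm}\label{tamemain}
A tame matroid with an arbitrary tree-decomposition is uniquely determined by the tree, the torsos and, for each end, the sequences of virtual elements which circuits use along its rays, up to finite changes.
\end{thm}

In adhesion 2 there is just one such sequence at each end, and we recover the result for tame matroids quoted above. In adhesion 3 it is not enough to know which ends are used: the matroids $M_{FC}(L)\oplus M_{TC}(L)$ and $M_{TC}(L)\oplus M_{FC}(L)$ decompose along a ray into the same torsos, and both use its end.

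One would like to drop the hypothesis of Theorem~\ref{main}, at least when the adhesion is finite. This is impossible in the first case beyond \cite{BCP}, even for a much more generous notion of local information.

\begin{thm}\label{counter}
There are distinct countable matroids $N$ and $N'$, with no $U_{2,4}$-minor, which have a common tree-decomposition of adhesion 3 with the same finite torsos and the same local information at all ends. Moreover, for any subtree $S$ with countably many ends there is an isomorphism from $N$ to $N'$ which preserves every part and every virtual element, and is the identity on all parts at nodes of $S$.
\end{thm}

Nothing of this kind happens in graphs. For a locally finite graph $G$, a \emph{$G$-matroid} is a matroid on $E(G)$ all of whose circuits are edge sets of topological circles and all of whose cocircuits are bonds. Bowler and Carmesin \cite{ubiquity} asked for a characterisation of the $G$-matroids. They showed that each tame one arises by permitting circles to use a certain set of ends, and left the wild case open.

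Call two rays \emph{partners} if they are disjoint and belong to the same end. This generates an equivalence relation on the rays which have a partner, and we call its classes \emph{passages}. We shall see that a circle uses exactly one passage at each end it contains.

\begin{thm}\label{graphs}
Let $G$ be a connected locally finite graph.
\begin{enumerate}
\item For every $G$-matroid $M$ there is a unique set $\Phi$ of passages such that the circuits of $M$ are the edge sets of the circles using only passages in $\Phi$.
\item Every set of passages which involves only countably many ends arises in this way.
\end{enumerate}
\end{thm}

In particular, a $G$-matroid is determined by which double rays are circuits. If $G$ has countably many ends, then its $G$-matroids correspond bijectively to its sets of passages. For general $G$ some sets of passages do not give matroids, since some sets of ends do not \cite{determinacy}. We have not decided whether every set of passages whose union is a Borel set of rays gives one.

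After the preliminaries in Section~\ref{sec:prelim}, we define torsos in Section~\ref{sec:torsos} and prove Theorems~\ref{main} and~\ref{tamemain} in Section~\ref{sec:main}. Section~\ref{sec:graphs}, which is independent of these two sections, deals with graphs. The example for Theorem~\ref{counter} is in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Infinite matroids}

Throughout, $N$ is a matroid in the sense of \cite{axioms}, with ground set $E$ and closure operator $\cl$. A \emph{scrawl} is a union of circuits. We use the following standard facts, for which see \cite{axioms,BW,BCP}.

The complements of the cocircuits are the hyperplanes. If $e\notin X$, then either $e\in\cl(X)$ and there is a circuit $o$ with $e\in o\se X+e$, or $e\notin\cl(X)$ and some cocircuit contains $e$ and avoids $X$. A set is a scrawl if and only if it meets no cocircuit exactly once. For a circuit $o$, the set $o\sm X$ is a scrawl of $N/X$, and a circuit of $N/X$ if $X\subsetneq o$. Every circuit of $N/X$ extends to a circuit of $N$ by elements of $X$.

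\begin{lem}\label{maximal}
If $X\se Y$ and $e\notin\cl(X)$, then there is a maximal set $X'$ with $X\se X'\se Y$ and $e\notin \cl(X')$.
\end{lem}

\begin{proof}
Take a hyperplane of $N|(Y+e)$ which includes $X$ and avoids $e$.
\end{proof}

To construct matroids we use the following conditions on two sets $\Ccal$ and $\Dcal$ of subsets of $E$.
\begin{itemize}
\item[(O1)] No member of $\Ccal$ meets a member of $\Dcal$ exactly once.
\item[(O2)] If $E=P\mathbin{\dot\cup}Q\mathbin{\dot\cup}\{e\}$, then there is $o\in\Ccal$ with $e\in o\se P+e$ or $b\in\Dcal$ with $e\in b\se Q+e$.
\item[(O3)] If $e\in o\in\Ccal$ and $X\se E$, then among the $o'\in\Ccal$ with $e\in o'\se o\cup X$ there is one with $o'\sm X$ minimal.
\item[(O3$^*$)] The same holds for $\Dcal$.
\item[(CM)] If $I\se X\se E$ and $I$ includes no member of $\Ccal$, then $I$ extends to a maximal subset of $X$ including no member of $\Ccal$.
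\end{itemize}

\begin{thm}\label{ortho}
Let $\Ccal$ and $\Dcal$ each consist of pairwise incomparable nonempty subsets of $E$, and let them satisfy (O1) and (O2). They are the sets of circuits and cocircuits of a matroid if (CM) holds \cite{BCP}, or if $E$ is countable and (O3) and (O3$^*$) hold \cite{determinacy}.
\end{thm}

\subsection{Separations and tree-decompositions}

For $A\se E$, let $\lambda(A)$ be the number of elements that must be removed from the union of a base of $N|A$ and a base of $N\backslash A$ to leave a base of $N$. This number, which may be infinite, is well defined and does not increase in minors \cite{BW}. We call $A$ \emph{thin} if $\lambda(A)\le1$ and \emph{thick} otherwise. A circuit \emph{crosses} $A$ if it meets both $A$ and $E\sm A$.

\begin{lem}[Switching lemma \cite{ADP}]\label{switch}
If two circuits $o$ and $o'$ cross a thin set $A$, then $(o\cap A)\cup(o'\sm A)$ is a circuit.
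\end{lem}

This is stated in \cite{ADP} for 2-separations. In the remaining cases no circuit crosses $A$, or one side is a singleton, and there is nothing to prove.

A \emph{tree-decomposition} $(T,R)$ of $N$ is a tree $T$ with a partition $(R_t\mid t\in V(T))$ of $E$ into possibly empty \emph{parts}. The \emph{sides} of an edge $f$ of $T$ are the unions of the parts in the two components of $T-f$. The \emph{order} of $f$ is $\lambda(A)+1$, where $A$ is either side, and the \emph{adhesion} is the supremum of these orders.

\subsection{Locally finite graphs}

Let $G$ be a connected locally finite simple graph, with vertex set $V$, set of ends $\Omega$ and Freudenthal compactification $|G|$. A bar denotes closure in $|G|$. The endpoints of our arcs are always vertices or ends, and a single vertex counts as an arc. An \emph{$\omega$-ray} is a ray in the end $\omega$. We need some basic facts; see \cite[Chapter 8]{Diestel}.
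\begin{itemize}
\item[(G1)] $V\cup\Omega$ is compact and metrisable, with a basis of clopen sets. An end on an arc with two distinct endpoints is a limit of vertices of that arc.
\item[(G2)] An end lies in the closure of a cut if and only if it lies in the closure of both sides. An arc between vertices on different sides contains an edge of the cut or an end in its closure.
\item[(G3)] A connected subgraph with $\omega$ in its closure includes an $\omega$-ray.
\item[(G4)] $G$ has a spanning tree whose fundamental cuts are finite, for example any normal spanning tree.
\end{itemize}
A \emph{defining sequence} for $\omega$ is a sequence $G=C_0\supseteq C_1\supseteq\cdots$, where $C_n$ is the component of $G-S_n$ containing $\omega$-rays, for finite sets $\emptyset=S_0\se S_1\se\cdots$ with union $V$. Only finitely many edges leave each $C_n$.

\section{Torsos in arbitrary adhesion}\label{sec:torsos}

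\subsection{Substitution}

We compare subsets of one side of a separation by their effect on the other side. Relations of this kind underlie the notion of decomposition-width for finite matroids; see Kr\'al' \cite{Kral} and Funk, Mayhew and Newman \cite{FMN}.

\begin{dfn}
For $A,X,X'\se E$ we write $X\le_A X'$ if
\[
\cl((X\cap A)\cup Y)\sm A\ \se\ \cl((X'\cap A)\cup Y)\qquad\text{for all }Y\se E\sm A.
\]
We write $X\equiv_A X'$ if $X\le_A X'$ and $X'\le_A X$.
\end{dfn}

The relation $\le_A$ is transitive, and it holds whenever $X\cap A\se X'$. We have $X\equiv_A X'$ precisely when $N/(X\cap A)$ and $N/(X'\cap A)$ have the same restriction to $E\sm A$. We say that $X$ \emph{fills} $A$ if $X\equiv_A A$.

\begin{lem}\label{thin}
Let $o$ be a circuit crossing a thin set $A$, and let $x\in o\sm A$. A set $X$ fills $A$ if and only if $(X\cap A)\cup((o\sm A)-x)$ spans $x$. If it does not, then $X\equiv_A\emptyset$. In particular, $o$ fills $A$.
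\end{lem}

\begin{proof}
Suppose that $X$ includes $o'\cap A$ for some circuit $o'$ crossing $A$. By Lemma~\ref{switch}, any circuit crossing $A$ can be changed inside $A$ so as to use only elements of $X$ there. Hence $X\equiv_A A$. If there is no such $o'$, then $X\equiv_A\emptyset$. The stated test separates these two cases, because $(o\sm A)-x$ spans $x$ together with $A$, but not on its own.
\end{proof}

\begin{lem}\label{subst}
Let $(A_i\mid i\in I)$ be pairwise disjoint subsets of a set $A\se E$. Assume that $I$ is finite or that the $A_i$ are sides in a tame tree-decomposition. If $(X\cap A)\sm\bigcup_iA_i\se X'$ and $X\le_{A_i}X'$ for all $i$, then $X\le_A X'$.
\end{lem}

\begin{proof}
Let $Y\se E\sm A$, put $Z=(X\cap A)\cup Y$ and $Z'=(X'\cap A)\cup Y$, and let $e\in\cl(Z)\sm A$. If $I$ is finite, we replace $Z\cap A_i$ by $Z'\cap A_i$ for one $i$ after another. The element $e$ stays spanned, and we arrive at a subset of $Z'$.

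In the other case, suppose that $e\notin\cl(Z')$. Pick a circuit $o$ with $e\in o\se Z+e$ and a cocircuit $b$ which contains $e$ and avoids $Z'$. The hyperplane $H=E\sm b$ satisfies $o\le_{A_i}H$ for all $i$. If $A_i$ is thin and meets $o$, then $H$ fills $A_i$ by Lemma~\ref{thin}. So $e\notin\cl(H\cup A_i)$, which forces $A_i\se H$. Thus only thick $A_i$ meet $o\cap b$, and by tameness only finitely many of them do. Outside these finitely many sets, $o-e$ is included in $H$. Replacing $o\cap A_i$ by $H\cap A_i$ in each of them, we obtain $e\in\cl(H)$, a contradiction.
\end{proof}

\subsection{Virtual elements and precircuits}

Fix a tree-decomposition $(T,R)$ of $N$.

\begin{dfn}
Let $f$ be an edge of $T$ with sides $A$ and $B$. Two circuits $o$ and $o'$ crossing $A$ are \emph{equivalent at $f$} if $o\equiv_A o'$ and $o\equiv_B o'$. For each equivalence class we introduce a new symbol, a \emph{virtual element} of $f$, which the circuits in that class are said to \emph{use}.

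The \emph{trace} $\hat o(t)$ of a circuit $o$ at a node $t$ consists of $o\cap R_t$ and the virtual elements used by $o$ at the edges incident with $t$. The nodes at which $o$ has nonempty trace form a subtree $S_o$. The \emph{torso} at $t$ is the set of all nonempty traces at $t$.
\end{dfn}

Virtual elements are only labels: the torsos do not record the classes of circuits they came from. By Lemma~\ref{thin}, an edge of order 2 has exactly one virtual element. So in adhesion 2 our torsos are the circuit sets of the torsos of \cite{ADP,BCP}.

\begin{dfn}
A \emph{precircuit} $(S,c)$ consists of a subtree $S$ of $T$ and a member $c(t)$ of the torso at each node $t$ of $S$, subject to the following condition. For each edge $tt'$ of $T$ with $t\in S$, the set $c(t)$ contains a virtual element of $tt'$ if and only if $t'\in S$, and then $c(t')$ contains the same one. The \emph{underlying set} of $(S,c)$ is $E\cap\bigcup_{t\in S}c(t)$.

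For an end $\omega$ of $T$, let $\Phi(\omega)$ be the set of sequences $(\hat o(t)\mid t\in Q)$, where $o$ is a circuit and $Q\se S_o$ is an $\omega$-ray. Let $\Psi(\omega)$ be the set of sequences of virtual elements used by such an $o$ at the edges of such a $Q$. We call $(S,c)$ a \emph{$\Phi$-precircuit} if for every $\omega$, every $\omega$-ray in $S$ has a tail along which $c$ gives a sequence in $\Phi(\omega)$. We define \emph{$\Psi$-precircuits} likewise.
\end{dfn}

The sets $\Phi(\omega)$ and $\Psi(\omega)$ are the information at the ends in Theorems~\ref{main} and~\ref{tamemain} respectively. Only the tails of their sequences play a role.

\begin{lem}\label{splice}
Let $(S,c)$ be a precircuit and $Q\se S$. Assume that $Q$ is a finite path, or that $Q$ is a ray and $(S,c)$ is a $\Phi$-precircuit. Then there is a circuit $o_Q$ with trace $c(t)$ at every node $t$ of $Q$.
\end{lem}

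\begin{proof}
There is such a circuit for a single node or for a tail of $Q$, and we add the missing nodes one at a time. So let $o$ and $o'$ be equivalent at an edge $f$ with sides $A$ and $B$. It suffices to show that $o''=(o\cap A)\cup(o'\cap B)$ is a circuit, with the traces of $o$ in the component of $T-f$ belonging to $A$ and the traces of $o'$ in the other.

The set $o'\cap B$ is a circuit of $N/(o'\cap A)$, hence of $N/(o\cap A)$. So there is a circuit $o^*$ with $o'\cap B\se o^*\se o''$. As $o'\cap B$ is independent, $o^*\cap A$ is a nonempty scrawl of $N/(o'\cap B)$, hence of $N/(o\cap B)$. It is included in the circuit $o\cap A$ of that matroid, and so $o^*=o''$.

Now consider an edge with sides $A'\se A$ and $B'\supseteq B$. We have $o''\cap A'=o\cap A'$, both circuits meet $B'$, and $o''\equiv_{B'}o$ by Lemma~\ref{subst} applied to the single subset $B$ of $B'$. So $o''$ and $o$ use the same virtual element there, if any. The other component is symmetric.
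\end{proof}

The next statement will not be used in the proofs. It shows that over a finite field the torsos are as small as one would expect from the finite theory.

\begin{prop}
Let $N$ be tame, with all finite minors representable over a finite field $\Fbb$. Then an edge of finite order $k$ has at most $s^2$ virtual elements, where $s$ is the number of subspaces of $\Fbb^{k-1}$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be its sides. We show that $\equiv_A$ has at most $s$ classes. If $N$ is finite, this holds because the class of $X\se A$ is determined by the subspace $\langle X\rangle\cap\langle B\rangle$ of $\langle A\rangle\cap\langle B\rangle$.

In general, let $X_1,\dots,X_m\se A$ be pairwise inequivalent. For each pair, in a suitable order $(i,j)$, there are $Y\se B$ and $e\in B$, a circuit through $e$ in $(X_i\cup Y)+e$, and a cocircuit through $e$ avoiding $X_j\cup Y$. Let $O$ be the union of these circuits and $D$ the union of these cocircuits. Then $F=O\cap D$ is finite. The same circuits and cocircuits show that the sets $X_i\cap F$ are pairwise inequivalent over $A\cap F$ in the finite minor $(N/(O\sm F))|F$. Hence $m\le s$.
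\end{proof}

\section{Proof of the main result}\label{sec:main}

We prove Theorems~\ref{main} and~\ref{tamemain} in the following explicit form.

\begin{thm}\label{recon}
Let $(T,R)$ be a tame tree-decomposition of $N$. Then the circuits of $N$ are precisely the minimal nonempty underlying sets of $\Phi$-precircuits. If $N$ is tame, the same holds for $\Psi$-precircuits.
\end{thm}

As in \cite{BCP}, the work lies in a statement about scrawls.

\begin{lem}\label{key}
Let $(T,R)$ be tame. Then the underlying set of any $\Phi$-precircuit is a scrawl. If $N$ is tame, so is the underlying set of any $\Psi$-precircuit.
\end{lem}

\begin{proof}[Proof that Lemma~\ref{key} implies Theorem~\ref{recon}]
Each circuit $o$ is the underlying set of $(S_o,\hat o)$, which is both a $\Phi$- and a $\Psi$-precircuit. By the lemma, each nonempty underlying set includes a circuit. So the minimal ones are the circuits.
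\end{proof}

We now prove Lemma~\ref{key}. Let $(S,c)$ be a precircuit as in the lemma, and suppose for a contradiction that its underlying set $w$ meets a cocircuit $b$ in a single element $e$. Put $H=E\sm b$, so that $w-e\se H$.

Root $T$ at the node $r$ with $e\in R_r$. Every node counts as its own descendant, and a path or ray \emph{descends} if it leads away from $r$. For $t\ne r$ let $A_t$ be the union of the parts at the descendants of $t$, and put $A_r=E-e$.

Call $t\in S$ \emph{bad} if a circuit $o$ with $\hat o(t)=c(t)$ satisfies $o\not\le_{A_t}H$. This does not depend on the choice of $o$. Indeed, for $t\neq r$ it depends only on the virtual element used by $o$ between $t$ and its parent, while for $t=r$ it always holds, as $o-e$ spans $e$ and $H$ does not. Let $U$ be the largest subtree of $S$ which contains $r$ and consists of bad nodes.

If $\hat o(t)=c(t)$ and $s\notin S$ is a child of $t$, then $o$ avoids $A_s$. So for any $t\in U$, any circuit $o$ with $\hat o(t)=c(t)$ and any child $s$ of $t$ in $T$,
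\begin{equation}\label{children}
o\le_{A_s}H\ \text{ if }s\notin U,\qquad\text{and}\qquad A_s\cap o\cap b\ne\emptyset\ \text{ if }s\in U.
\end{equation}

\begin{sublem}\label{leave}
Let $Q\se U$ be a descending path or ray to which Lemma~\ref{splice} applies. Then some node of $Q$ has a child in $U$ which is not on $Q$.
\end{sublem}

\begin{proof}
Suppose not, and let $t$ be the first node of $Q$. By \eqref{children} we have $o_Q\le_{A_s}H$ for all children $s\notin Q$ of nodes of $Q$. In the rest of $A_t$, the circuit $o_Q$ agrees with $w-e$. So $o_Q\le_{A_t}H$ by Lemma~\ref{subst}, although $t$ is bad.
\end{proof}

Taking $Q$ to be a single node, we see that $U$ includes a descending ray. This already settles the case of a $\Psi$-precircuit in a tame matroid. For some circuit $o$ uses the same virtual elements as $c$ along a tail of this ray. Then $o\not\le_{A_s}H$ for all but finitely many nodes $s$ of the ray, so all these $A_s$ meet $o\cap b$. As they are nested with empty intersection, $o\cap b$ is infinite, which is impossible.

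From now on $(S,c)$ is a $\Phi$-precircuit.

\subsection{Finding a tree of thin sets}

A \emph{fork} of a rooted tree is a node with at least two children in that tree. By Sublemma~\ref{leave}, every node of $U$ has a fork of $U$ among its descendants.

\begin{sublem}
There is a fork $t^*$ of $U$ such that $A_s$ is thin whenever $s\in U$ is a child of a fork of $U$ descending from $t^*$.
\end{sublem}

\begin{proof}
Otherwise we can descend from any node of $U$ to a fork which has a child $s\in U$ with $A_s$ thick, and then step to a different child in $U$. Repeating this, we get a ray $Q\se U$ with infinitely many such nodes $s\notin Q$. Their sets $A_s$ are pairwise disjoint, and all meet $o_Q\cap b$ by \eqref{children}. This contradicts the tameness of $(T,R)$.
\end{proof}

Let $r'\in U$ be a child of $t^*$. Let $K$ consist of $r'$ and all children in $U$ of forks of $U$ descending from $r'$. For $t\in K$, let $P_t$ be the path descending in $U$ from $t$ to the first fork. We call the children in $U$ of that fork the \emph{successors} of $t$, and regard $K$ as a tree with root $r'$ in which they are the children of $t$. The sets
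\[
B_t=A_t\sm\bigcup\{A_u\mid u\text{ a successor of }t\}\qquad(t\in K)
\]
partition $A_{r'}$. Write $o_t$ for $o_{P_t}$, and put $w'=\bigcup_{t\in K}(o_t\cap B_t)$.

For each $t\in K$ the set $A_t$ is thin, and $o_t$ crosses $A_t$ and all $A_u$ with $u$ a successor of $t$. We say that a set \emph{fills $t$} if it fills $A_t$.

\begin{sublem}\label{rules}
Let $t\in K$ and $X,X'\se E$.
\begin{enumerate}
\item If $X$ fills $t$, and $X'$ includes $X\cap B_t$ and fills every successor of $t$ filled by $X$, then $X'$ fills $t$.
\item If $X\cap B_t=w'\cap B_t$, then $X$ fills $t$ if and only if it fills all successors of $t$.
\item Let $J$ be a ray descending from $t$ in $K$. If $X\supseteq w'$ fills all successors of nodes of $J$ which are not on $J$, then $X$ fills $t$.
\item $w'$ does not fill $r'$.
\end{enumerate}
\end{sublem}

\begin{proof}
Part 1 is immediate from Lemmas~\ref{thin} and~\ref{subst}. The `if' direction of part 2 follows from it, since $o_t$ fills $t$. Conversely, suppose that $X$ fills $t$ but not the successor $u$. Then $o_t\sm A_u$ fills $t$ by part 1. This contradicts Lemma~\ref{thin}, because $o_t\sm A_u$ is independent.

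For part 3, let $Q$ be the ray of $U$ made up of the paths $P_{t'}$ with $t'\in J$, and let $s\notin Q$ be a child of a node of $Q$. If $s\in U$, then $X$ fills $A_s$. If not, then $o_Q\equiv_{A_s}w'$ by the definition of $w'$. Either way $o_Q\le_{A_s}X$. In the rest of $A_t$, the circuit $o_Q$ agrees with $w'$. So $o_Q\le_{A_t}X$ by Lemma~\ref{subst}, and $X$ fills $t$.

For part 4, consider the sets $A_s$ where $s\notin U$ descends from $r'$ and has its parent in $U$. They are pairwise disjoint, and $w'\le_{A_s}H$ by \eqref{children}. In the rest of $A_{r'}$, the set $w'$ agrees with $w-e$. So $w'\le_{A_{r'}}H$ by Lemma~\ref{subst}. Since $r'$ is bad, $H$ does not fill $r'$, and hence neither does $w'$.
\end{proof}

\subsection{Removing the forks}

What remains is a problem about thin sets. We solve it by adapting an idea of Bowler, Carmesin and Postle \cite{BCP}, who remove the branching of a cocircuit in two rounds of minimisation.

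Let $\Xcal$ consist of the sets $X$ with $w'\se X\se A_{r'}$ which do not fill $r'$. It contains $w'$. By Lemmas~\ref{maximal} and~\ref{thin}, any member of $\Xcal$ extends to a maximal one within any given superset. For $X\in\Xcal$, let $K(X)$ be the largest subtree of $K$ which contains $r'$ and no node filled by $X$. By parts 1--3 of Sublemma~\ref{rules},
\begin{equation}\label{perfect}
\text{every node of $K(X)$ has a fork of $K(X)$ among its descendants.}
\end{equation}
We shall find an $X$ for which this fails.

If we enlarge $X\in\Xcal$ inside some $A_t$ with $t\in K$ without changing whether it fills $t$, then it stays in $\Xcal$, by Lemmas~\ref{thin} and~\ref{subst}. For maximal $X\in\Xcal$ this has two consequences.

First, $X$ includes $A_t$ whenever it fills $t$. Call $t\in K(X)$ \emph{visible for $X$} if $B_t\not\se X$. Since $A_t\not\se X$ for $t\in K(X)$, every node of $K(X)$ has a visible descendant in $K(X)$.

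Second, we have the following.
\begin{itemize}
\item[$(*)$] Let $t\in K(X)$. Suppose that $X'$ includes $X\cap B_t$ and fills every successor of $t$ filled by $X$, but does not fill $t$. Then $X'\cap B_t=X\cap B_t$, and $X$ and $X'$ fill the same successors of $t$.
\end{itemize}
Indeed, add to $X$ the set $X'\cap B_t$ and the sets $A_u$ for all successors $u$ of $t$ filled by $X'$. The result does not fill $t$, by part 1 of Sublemma~\ref{rules}, and so it equals $X$.

\begin{sublem}\label{prune}
Let $X\in\Xcal$ be maximal and let $D$ be a set of nodes of $K(X)$. Then there is a maximal $X'\in\Xcal$ such that:
\begin{enumerate}
\item $K(X')\se K(X)$;
\item each $t\in K(X')\sm D$ has the same successors in $K(X')$ as in $K(X)$, and satisfies $X'\cap B_t=X\cap B_t$;
\item no fork of $K(X')$ in $D$ has a descendant in $K(X')\sm D$ which is visible for $X$.
\end{enumerate}
\end{sublem}

\begin{proof}
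Let $Z=\bigcup_{t\in D}B_t\sm w'$. Extend $X\sm Z$ to a set $X_1\in\Xcal$ which is maximal subject to avoiding $Z$, and extend $X_1$ to a maximal $X'\in\Xcal$. If $u\notin K(X)$ is a successor of a node of $K(X)$, then $A_u\se X\sm Z\se X'$. This gives 1, and with $(*)$ it gives 2.

Suppose that 3 fails for a fork $t$ and its descendant $s$, and pick $x\in B_s\sm X$. Then $x\notin Z$, and $x\notin X'$ by 2. Some successor $u\in K(X')$ of $t$ has $x\notin A_u$. The set $X_1+x$ does not fill $u$, and it agrees with $w'$ on $B_t$. By part 2 of Sublemma~\ref{rules} it does not fill $t$. So $X_1+x\in\Xcal$, contradicting the choice of $X_1$.
\end{proof}

Fix a maximal $X\in\Xcal$. We build a set $D$ of forks of $K(X)$ recursively, beginning with the fork nearest to $r'$. Whenever $t$ has been put into $D$ and $u\in K(X)$ is a successor of $t$, we choose a path $L_u$ descending in $K(X)$ from $u$ to a visible node. Among the forks which descend from $u$ and are not on $L_u$, we add to $D$ those which descend from no other. Then $D$ avoids all the paths $L_u$. By \eqref{perfect}, every descending ray of $K(X)$ contains infinitely many forks, so it meets $D$.

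Apply Sublemma~\ref{prune} to $X$ and $D$ to get $X'$, and consider any $t\in D\cap K(X')$. It has a successor $u$ in $K(X')$ by \eqref{perfect}, and $L_u\se K(X')$ by 2. So $t$ is not a fork of $K(X')$, by 3. Thus $X'$ fills all successors of $t$ filled by $X$, and at least one more. By $(*)$ it cannot include $X\cap B_t$, and so $t$ is visible for $X'$.

Finally, apply Sublemma~\ref{prune} to $X'$ and $D'=K(X')\sm D$ to get $X''$. By \eqref{perfect} there are a fork $t$ of $K(X'')$ and a ray descending from $t$ in $K(X'')$. Since $t$ is also a fork of $K(X')$, it lies in $D'$. The ray contains a node of $D$, which is visible for $X'$ and does not lie in $D'$. This contradicts 3, and Lemma~\ref{key} is proved.\qed

\section{Characterising the matroids arising from a locally finite graph}\label{sec:graphs}

In this section we fix a connected locally finite graph $G$, with edge set $E$, and prove Theorem~\ref{graphs}. The letter $R$ now denotes a ray. All double rays have both their tails in the same end, so that their closures are circles.

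\subsection{Passages}

\begin{lem}\label{separate}
Let $\omega$ be an end, and let $F_1,F_2\se|G|$ be closed with $F_1\cap F_2\se\{\omega\}$. There is a partition $(V_1,V_2)$ of $V$ with $F_i\cap V\se V_i$ such that no end other than $\omega$ lies in the closure of the cut $E(V_1,V_2)$. The vertices of any arc in $F_i$ ending at $\omega$ lie in a single component of $G[V_i]$, and this component includes an $\omega$-ray.
\end{lem}

\begin{proof}
By (G1), the space $(V\cup\Omega)-\omega$ is a disjoint union of compact open sets. In each of them we can separate $F_1$ from $F_2$ by a partition into clopen sets, and together these give $(V_1,V_2)$. The last sentence follows from (G2), applied to the cuts around the components of $G[V_i]$, and from (G1) and (G3).
\end{proof}

\begin{lem}\label{passage}
Let $\alpha$ be an arc ending at an end $\omega$. If there are $\omega$-rays disjoint from $\alpha$, then they all lie in one passage, which we denote by $p(\alpha)$. If $\beta$ is another arc ending at $\omega$ and $\alpha\cap\beta=\{\omega\}$, then $p(\alpha)$ and $p(\beta)$ are defined and equal.
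\end{lem}

\begin{proof}
Let $R$ and $R'$ be $\omega$-rays disjoint from $\alpha$. Lemma~\ref{separate}, applied to $\alpha$ and $\overline{R\cup R'}$, gives a common partner of $R$ and $R'$. Applied to $\alpha$ and $\beta$, it gives two partners of which one avoids $\alpha$ and the other avoids $\beta$.
\end{proof}

The passage $p(\alpha)$ does not change if we shorten $\alpha$ at its other endpoint. So if $\omega$ lies on a circle or in the interior of an arc, then the subarcs ending at $\omega$ from its two sides determine the same passage, which the circle or arc is said to \emph{use}. We shall often exploit that this passage can be read off from either side alone. A double ray uses the passage containing its tails.

If $\omega$ lies in the closure of a bond $b$, then both sides of $b$ include $\omega$-rays by (G2) and (G3). Any two of these on opposite sides are partners. So they all lie in one passage, which $b$ is said to \emph{block}. If an arc $\alpha$ ending at $\omega$ has all its vertices on one side of $b$, then this passage is $p(\alpha)$.

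\begin{dfn}
Let $\Phi$ be a set of passages. A \emph{$\Phi$-arc} is an arc which uses only passages in $\Phi$; no condition is imposed at its endpoints. A \emph{$\Phi$-circuit} is the edge set of a circle which uses only passages in $\Phi$. A \emph{$\Phi^*$-bond} is a bond which blocks no passage in $\Phi$.
\end{dfn}

\begin{lem}\label{O1}
Let $b$ be a $\Phi^*$-bond and let $\alpha$ be a $\Phi$-arc containing no edge of $b$. Then all vertices of $\alpha$ lie on one side of $b$. If moreover $\alpha$ ends at an end $\omega$ with $p(\alpha)\in\Phi$, then $\omega\notin\overline b$. In particular, the $\Phi$-circuits and $\Phi^*$-bonds satisfy (O1).
\end{lem}

\begin{proof}
Suppose that $\alpha$ has vertices $x$ and $y$ on different sides. By (G2), the subarc from $x$ to $y$ contains a first end $\omega'$ in $\overline b$, and all vertices of $x\alpha\omega'$ lie on the side of $x$. So $b$ blocks $p(x\alpha\omega')\in\Phi$, a contradiction. The second assertion holds because $b$ would otherwise block $p(\alpha)$.
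\end{proof}

\subsection{Every $G$-matroid comes from a set of passages}

Let $M$ be a $G$-matroid. A finite cycle meets no bond exactly once, so it includes a circuit of $M$. As no circle properly includes another, all finite cycles are circuits.

\begin{lem}\label{todouble}
Any passage used by a circuit of $M$ is used by a double ray which is a circuit of $M$.
\end{lem}

\begin{proof}
Let $\omega$ be an end on the circle of a circuit, and let $e$ be an edge of it. The circle consists of $e$ and two arcs $\alpha_1,\alpha_2$ from the endvertices of $e$ to $\omega$. Apply Lemma~\ref{separate} to these arcs. Let $G_i$ be the component of $G[V_i]$ containing the vertices of $\alpha_i$, and let $T_i$ be a spanning tree of $G_i$ as in (G4). In $M$, the edges of $T_i$ span those of $G_i$. So there is a circuit through $e$ whose other edges lie in $T_1\cup T_2$.

By (G2), its circle consists of $e$ and two arcs $\beta_1,\beta_2$ ending at $\omega$, where $\beta_i$ has its edges in $T_i$. For an edge $f$ of $T_i$, consider the cut of $G$ around a component of $T_i-f$. All but finitely many of its edges lie in $E(V_1,V_2)$, so no end other than $\omega$ lies in its closure. Its only edge in $T_i$ is $f$. By (G2), the subarc of $\beta_i$ between any two vertices therefore includes the path between them in $T_i$, and so is that path. Hence $\beta_i$ is the closure of a ray $R_i$, and our circuit is a double ray. It uses the passage containing $R_2$. This is $p(\alpha_1)$, since $R_2$ avoids $\alpha_1$.
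\end{proof}

The next lemma is a counterpart of the closure property proved in \cite{BCP} for rays of matroids.

\begin{lem}\label{alldouble}
If one double ray using a passage is a circuit of $M$, then all of them are.
\end{lem}

\begin{proof}
We begin with a special case.
\begin{itemize}
\item[$(\dagger)$] Let $D$ and $D'$ be double rays which have a tail in common, and whose tails in the other direction have infinitely many common vertices. If $D$ is a circuit, then so is $D'$.
\end{itemize}
To see this, extend $D'$ to a spanning tree $F$ of the graph $D\cup D'$. An edge $e$ far out on the common tail is a bridge of this graph. So $F-e$ spans $D-e$ in $M$, and hence spans $e$. Thus $F$ includes a circuit. But $F$ arises from $D'$ by attaching finite trees, and a circle has degree 2 at each of its vertices. So this circuit is $D'$.

Call two partners \emph{joined} if some double ray including tails of both is a circuit. By $(\dagger)$, all such double rays are then circuits. It suffices to show that if $R$ is joined to a partner $R'$, then it is joined to every partner $R''$. If $R'$ and $R''$ meet infinitely often, this is $(\dagger)$. So, passing to tails, we may assume that the three rays are disjoint.

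There are infinitely many disjoint paths from $R''$ to $R\cup R'$ with no inner vertices on the three rays. If infinitely many of them end on $R'$, then some partner of $R$ meets both $R'$ and $R''$ infinitely often, and we apply $(\dagger)$ twice.

Otherwise infinitely many end on $R$, and the same argument shows that $R'$ and $R''$ are joined. As $G$ is connected, there are three rays which meet only in their common first vertex and share tails with $R$, $R'$ and $R''$ respectively. Two of the three double rays in their union are circuits. Eliminating a common edge of these two gives a circuit, which can only be the third.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{graphs}]
Let $\Phi$ be the set of passages used by circuits of $M$. Suppose that a cocircuit $b$ blocks a passage in $\Phi$, belonging to the end $\omega$. Take an edge of $b$, and from each of its endvertices an $\omega$-ray inside the side of that vertex. The resulting double ray is a circuit by Lemmas~\ref{todouble} and~\ref{alldouble}, and it meets $b$ exactly once. This is impossible, so every cocircuit is a $\Phi^*$-bond.

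By Lemma~\ref{O1}, every $\Phi$-circuit is now a scrawl of $M$, and hence a circuit. The set $\Phi$ is unique because every passage is used by a double ray.
\end{proof}

\subsection{Constructing $G$-matroids}

Let $\Phi$ be a set of passages. An arc lies \emph{in} a set $P\se E$ if all its edges do.

We can concatenate $\Phi$-arcs as follows. Let $\alpha$ be a $\Phi$-arc starting at a vertex $x$, and let $\beta$ be a $\Phi$-arc which meets $\alpha$ and joins two vertices, one of them $y$. If $z$ is the first point of $\alpha$ on $\beta$, then $x\alpha z\beta y$ is a $\Phi$-arc. For if $z$ is an end, the passage used there is $p(z\beta y)$, which is also used by $\beta$. Hence being joined by a $\Phi$-arc in $P$ is an equivalence relation on $V$. We call its classes the \emph{$\Phi$-components} of $P$.

\begin{lem}\label{reach}
Let $W$ be a $\Phi$-component of $P$, let $x\in W$, and let $\omega$ be an end in $\overline W$. Then there is a $\Phi$-arc in $P$ from $x$ to $\omega$. Any $\Phi$-arc in $P$ with $\omega$ in its interior has all its vertices in $W$.
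\end{lem}

\begin{proof}
Let $(C_n)$ be a defining sequence for $\omega$. We find $W=W_0\supseteq W_1\supseteq\cdots$ such that $W_n\se V(C_n)$ is a $\Phi$-component of $P\cap E(C_n)$ with $\omega\in\overline{W_n}$. This is possible because only finitely many edges leave $C_{n+1}$, so that $W_n\cap V(C_{n+1})$ is a union of finitely many $\Phi$-components of $P\cap E(C_{n+1})$.

Pick $x_n\in W_n$ with $x_0=x$. Let $\beta_0=\{x\}$, and obtain $\beta_{n+1}$ by concatenating $\beta_n$ with a $\Phi$-arc in $P\cap E(C_n)$ from $x_n$ to $x_{n+1}$. The initial segments of the $\beta_n$ up to their first vertex in $C_n$ form an increasing sequence and avoid $\omega$. Their union meets every $C_n$ and traverses each edge leaving $C_n$ at most once, so it converges to $\omega$. Adding $\omega$ gives the desired arc. The second assertion follows by concatenation.
\end{proof}

From now on we assume that only countably many ends $\omega_1,\omega_2,\dots$ have a passage in $\Phi$. By Theorem~\ref{ortho} and Lemma~\ref{O1}, part 2 of Theorem~\ref{graphs} follows from the next three lemmas, which concern the $\Phi$-circuits and the $\Phi^*$-bonds. In each of them we write $e=uv$ for the distinguished edge. In the last two we may assume that $e\notin X$.

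\begin{lem}
(O2) holds.
\end{lem}

\begin{proof}
Assume that there is no $\Phi$-circuit through $e$ in $P+e$. We build sets $P=P_0\se P_1\se\cdots$, in each of which $u$ and $v$ lie in different $\Phi$-components. If $\omega_n$ lies in the closures of both these $\Phi$-components of $P_{n-1}$, we call it \emph{contested} and put $P_n=P_{n-1}$. Otherwise some member $C$ of a defining sequence for $\omega_n$ avoids one of them. We then put $P_n=P_{n-1}\cup E(C)$, which leaves that $\Phi$-component unchanged.

No finite path in $\bigcup_nP_n$ joins $u$ to $v$. So there is a bond $b$ which contains $e$ and avoids $\bigcup_nP_n$. We show that it is a $\Phi^*$-bond. By construction, any $\omega_n\in\overline b$ is contested. Lemma~\ref{reach} then gives $\Phi$-arcs $\alpha$ and $\beta$ in $P_{n-1}$ from $u$ and from $v$ to $\omega_n$. By the second assertion of that lemma, they meet only in $\omega_n$. Their union is not a $\Phi$-arc, so $p(\alpha)\notin\Phi$.

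The same assertion, applied to $P_k$ for large $k$, shows that no contested end lies in the interior of $\alpha$. Every end in the interior of $\alpha$ is some $\omega_m$, and hence none of them lies in $\overline b$. By (G2), all vertices of $\alpha$ lie on one side of $b$. So the passage which $b$ blocks at $\omega_n$ is $p(\alpha)$.
\end{proof}

\begin{lem}
(O3$^*$) holds.
\end{lem}

\begin{proof}
Let $b$ be a $\Phi^*$-bond containing $e$. Put $P=E\sm(b\cup X)$ and $Y=(b\sm X)-e$, and let $W$ be the $\Phi$-component of $u$ in $P$. Then $v\notin W$ by Lemma~\ref{O1}. Let $Z$ be the set of edges $xy\in Y$ such that $x\in W$ and some $\Phi$-arc in $P\cup Y$ from $y$ to $v$ avoids $\overline W$.

For each $f\in Z$ there is a $\Phi$-circuit meeting $(X\cup Z)+e$ exactly in $e$ and $f$. So every $\Phi^*$-bond $b'$ with $e\in b'\se(X\cup Z)+e$ has $b'\sm X=Z+e$, and it suffices to find one such bond. By (O2), we need only rule out a $\Phi$-arc $\gamma$ from $u$ to $v$ in $P\cup(Y\sm Z)$.

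Let $z$ be the last point of such an arc in $\overline W$. If $z$ is a vertex, then the next edge of $\gamma$ leaves $W$. It is therefore not in $P$, so it is in $Z$, a contradiction. Thus $z$ is an end. By Lemma~\ref{reach} there is a $\Phi$-arc $\alpha$ in $P$ from $u$ to $z$. It meets $z\gamma v$ only in $z$, so $p(\alpha)=p(z\gamma v)\in\Phi$, and $z\notin\overline b$ by Lemma~\ref{O1}. Hence some subarc of $\gamma$ with $z$ in its interior lies in $P$. Its vertices lie in $W$ by Lemma~\ref{reach}, contradicting the choice of $z$.
\end{proof}

\begin{lem}
(O3) holds.
\end{lem}

\begin{proof}
Let $o$ be a $\Phi$-circuit containing $e$, which we may assume to be infinite, and let $\alpha_0$ be the arc with edge set $o-e$. Enumerate the ends on $\alpha_0$ and the midpoints of its edges as $z_1,z_2,\dots$. We define $\Phi$-arcs $\alpha_n$ from $u$ to $v$, writing $Y_n=E(\alpha_n)\sm X$. If possible, we choose $\alpha_n$ in $X\cup Y_{n-1}$ with $z_n\notin\overline{Y_n}$; if not, we put $\alpha_n=\alpha_{n-1}$. Then
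\begin{equation}\label{forced}
\text{if $z_n\in\overline{Y_n}$, every $\Phi$-arc from $u$ to $v$ in $X\cup Y_n$ contains $z_n$.}
\end{equation}
Let $Y=\bigcap_nY_n$. By \eqref{forced}, every $\Phi$-arc from $u$ to $v$ in $X\cup Y$ uses all of $Y$. So it suffices to show that there is such an arc.

If not, (O2) gives a $\Phi^*$-bond $b$ which contains $e$ and avoids $X\cup Y$. Each $Y_n$ meets $b$ by Lemma~\ref{O1}, so the compact set $D=\bigcap_n\overline{Y_n\cap b}$ is nonempty. As $Y\cap b=\emptyset$ and $G$ is locally finite, $D$ consists of ends on $\alpha_0$. Being countable and compact, it has an isolated point $\omega$, say $\omega=z_n$. By \eqref{forced}, all $\alpha_m$ with $m\ge n$ contain $\omega$. Let $P$ be the set of edges outside $b$ which lie on one of the arcs $u\alpha_m\omega$ with $m\ge n$.

Take a defining sequence for $\omega$, and choose $k$ with $u\notin C_k$ and $\overline{C_k}\cap D=\{\omega\}$. For each $l>k$ there is by compactness an $m\ge n$ such that no edge of $Y_m\cap b$ has an endvertex in $V(C_k)\sm V(C_l)$. Follow $\alpha_m$ from $u$ to its first vertex in $C_l$. The portion after its last entry into $C_k$ lies in $P$. Only finitely many edges leave $C_k$, so the same entry vertex $x$ occurs for infinitely many $l$. The $\Phi$-component of $x$ in $P$ therefore has $\omega$ in its closure, and Lemma~\ref{reach} gives a $\Phi$-arc $\gamma$ in $P$ from $x$ to $\omega$.

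Suppose that $\gamma$ meets $\omega\alpha_nv$ in a point other than $\omega$. Concatenating suitable subarcs, we get a $\Phi$-arc from $x$ to $v$ which avoids $\omega$. Concatenating some $u\alpha_mx$ with this, we get one from $u$ to $v$ in $X\cup Y_n$ which avoids $\omega$, contrary to \eqref{forced}. So $p(\gamma)=p(\omega\alpha_nv)\in\Phi$ by Lemma~\ref{passage}. Now Lemma~\ref{O1} gives $\omega\notin\overline b$, although $\omega\in D$.
\end{proof}

\begin{eg}
In the square grid, let $R$ be the spiral which turns right after straight segments of lengths $1,2,3,\dots$. It is an induced ray, and deleting its vertices leaves another ray $R'$. So the rays sharing a tail with $R$ or $R'$ form a passage by themselves. If $\Phi$ consists of this passage, we get a matroid whose circuits are the finite cycles and the double rays with tails in $R$ and $R'$. It is wild, since the bond between the upper and the lower half-plane is a cocircuit.
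\end{eg}

\section{Example showing that reconstruction fails in adhesion 3}\label{sec:example}

In this section we prove Theorem~\ref{counter}. Our matroids are infinite versions of binary spikes; see \cite{Oxley} for the finite ones.

Let $T$ be the rooted infinite binary tree, with node set $V$. A set $D\se V$ is \emph{nowhere dense} if every node has a descendant with no descendants in $D$. The nowhere dense sets are closed under subsets and finite unions. They include the finite sets and the subtrees with countably many ends, but not $V$. For $x\in\Fbb_2^V$, put $g(x)=0$ if the support of $x$ is nowhere dense, and $g(x)=1$ otherwise. Fix a linear map $\phi\colon\Fbb_2^V\to\Fbb_2$ which sends every unit vector to 1.

Let $E=V\times\{1,2\}\times\Fbb_2$, and let $R_t$ consist of the four elements with first coordinate $t$. The pairs $\{t\}\times\{i\}\times\Fbb_2$ are called \emph{legs}. A \emph{transversal} is a set meeting every leg exactly once. We identify the transversals with the pairs $(x,y)$ of vectors in $\Fbb_2^V$, and call $(x,y)$ \emph{special} if
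\[
\phi(x+y)=g(x).
\]
Of two transversals which differ in just one leg, exactly one is special.

\begin{lem}
There is a matroid $N$ on $E$ whose circuits are the unions of two legs and the special transversals, and whose cocircuits are the unions of two legs and the complements of special transversals. It has no $U_{2,4}$-minor. In its tree-decomposition $(T,R)$, every edge has order 3 and finitely many virtual elements.
\end{lem}

\begin{proof}
We apply Theorem~\ref{ortho}. Two special transversals differ in an even or infinite number of legs. So every finite intersection of a proposed circuit with a proposed cocircuit has even size, which gives (O1).

For (O2), let $\{e,e'\}$ be the leg containing $e$. By symmetry we may assume that $e'\in P$. If $P$ includes a leg, we are done. So assume that $Q$ meets every other leg. If $Q$ includes a leg, then $Q+e$ includes two transversals through $e$ differing only in that leg, and one of them has a special complement. Otherwise $P$ and $P-e'+e$ are transversals, and one of them is special. Either possibility gives (O2).

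For (CM), consider the legs which meet $X$ but not $I$. Set one of them aside, if there is any, and add to $I$ one element of $X$ from each of the others. The resulting set includes no proposed circuit. At most two further elements of $X$ can be added to it without including two legs, so it has a maximal extension.

Thus $N$ is a matroid. A $U_{2,4}$-minor would give a circuit and a cocircuit of $N$ with exactly three common elements, so there is none.

Let $A$ and $B$ be the sides of an edge of $T$. A base of either side consists of one whole leg and one element from each of its other legs. Deleting one whole leg from the union of two such bases leaves a base of $N$. Hence $\lambda(A)=2$.

Finally, the class under $\equiv_A$ of a circuit $o$ crossing $A$ is determined by the sets $o'\cap B$, where $o'$ ranges over the circuits with $o'\cap A\se o$. These sets are the same for all $o$ which are unions of two legs. For a transversal $o=(x,y)$ they depend only on $\phi(x_A+y_A)$ and $g(x_A)$, where the subscript indicates that the entries at the nodes belonging to $B$ are set to zero. The same applies to $B$, so there are finitely many virtual elements.
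\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
For $D\se V$, let $\sigma_D$ be the permutation of $E$ which swaps the two elements of each leg at a node of $D$. It preserves each part, and adds the indicator vector of $D$ to both coordinates of a transversal. Let $N'$ be the image of $N$ under $\sigma_V$. The transversal $(0,0)$ is special and its image under $\sigma_V$ is not, so $N'\ne N$. We name the virtual elements of $N'$ so that $\sigma_V(o)$ uses the same ones in $N'$ as $o$ does in $N$.

If $D$ is nowhere dense, then $\sigma_D$ is an automorphism of $N$. We claim that it preserves all virtual elements. Let $A$ be a side of an edge, and let $D_A$ consist of the nodes of $D$ whose parts lie in $A$. Then $\sigma_{D_A}$ is an automorphism of $N$ which fixes $E\sm A$ pointwise and sends $o\cap A$ to $\sigma_D(o)\cap A$. So $o\equiv_A\sigma_D(o)$ for every circuit $o$, as claimed.

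It follows that $\sigma_{V\sm D}=\sigma_V\sigma_D$ is an isomorphism from $N$ to $N'$ which preserves all parts and all virtual elements, and is the identity on $R_t$ for each $t\in D$. This applies whenever $D$ is the node set of a subtree with countably many ends. Taking single nodes, we see that $N$ and $N'$ have the same torsos. Taking rays, we see that they have the same set $\Phi(\omega)$ at every end $\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} E.~Aigner-Horev, R.~Diestel and L.~Postle. The structure of 2-separations of infinite matroids. \emph{J. Combin. Theory Ser. B} 116 (2016), 25--56.

\bibitem{determinacy} N.~Bowler and J.~Carmesin. Infinite matroids and determinacy of games. arXiv:1301.5980.

\bibitem{trees} N.~Bowler and J.~Carmesin. Infinite trees of matroids. arXiv:1409.6627.

\bibitem{ubiquity} N.~Bowler and J.~Carmesin. The ubiquity of Psi-matroids. arXiv:1304.6973.

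\bibitem{BCP} N.~Bowler, J.~Carmesin and L.~Postle. Reconstruction of infinite matroids from their 3-connected minors. arXiv:1606.04235.

\bibitem{axioms} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan. Axioms for infinite matroids. \emph{Adv. Math.} 239 (2013), 18--46.

\bibitem{BW} H.~Bruhn and P.~Wollan. Finite connectivity in infinite matroids. arXiv:1101.5621.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. 5th edition, Springer, 2017.

\bibitem{FMN} D.~Funk, D.~Mayhew and M.~Newman. Tree automata and pigeonhole classes of matroids: I. arXiv:1910.04360.

\bibitem{Kral} D.~Kr\'al'. Decomposition width -- a new width parameter for matroids. arXiv:0904.2785.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. 2nd edition, Oxford University Press, 2011.

\end{thebibliography}

\end{document}
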